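\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Shuf}{\mathrm{Shuf}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\title{Word Automaticity of Tree-Automatic Structures\\ is $\Sigma^1_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a structure presented by tree
automata also has a presentation by word automata. Huschenbett showed that this
is decidable for scattered linear orders, leaving open the general problem and
the case of arbitrary linear orders. We prove that the general problem is
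$\Sigma^1_1$-complete, and that it remains so for graphs and for lattices. This
strengthens a theorem of Bazhenov, Harrison-Trainor, Kalimullin, Melnikov and
Ng, in which the input is an arbitrary computable structure. We also prove that
the problem is undecidable for linear orders.
\end{abstract}

\section{Introduction}

Finite automata give finite descriptions of many infinite structures. The
elements are coded by words or by finite trees, and each basic relation is
recognised by an automaton that reads its arguments in parallel
\cite{kn,bl,bg}. The structures obtained in this way are called
\emph{word-automatic} and \emph{tree-automatic}, respectively. In both cases
first order queries can be evaluated effectively.

Every word-automatic structure is tree-automatic, but not conversely. The
multiplicative monoid of the natural numbers \cite{bl} and the ordinal
$\omega^\omega$ \cite{del} both need trees. Other structures, such as the order
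of the rationals, have presentations by trees of unbounded width although words
would suffice. This leads to the \emph{word automaticity problem}: given a
tree-automatic presentation, is the presented structure word-automatic?

Huschenbett \cite{hu} formulated this problem and proved it decidable for
scattered linear orders. Such an order is word-automatic exactly when the trees
in its given presentation have a bounded number of nodes on each level. He
observed that this criterion fails for general linear orders, and asked whether
the problem is still decidable for them.

A related question, due to Khoussainov and Nerode, asks for a way to recognise
the word-automatic structures among all computable ones. Bazhenov,
Harrison-Trainor, Kalimullin, Melnikov and Ng \cite{bhkmn} showed that the
corresponding index set is $\Sigma^1_1$-complete. Their theorem gives no lower
bound for the word automaticity problem. Tree-automatic structures form a very
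small class of computable structures, and the isomorphism problem illustrates
what such a restriction can do: for Boolean algebras it drops from
$\Sigma^1_1$-complete to decidable when computable presentations are replaced by
word-automatic ones \cite{gk,knrs}.

We prove that the word automaticity problem is nevertheless
$\Sigma^1_1$-complete (Theorem~\ref{thm:main}). Thus no arithmetical, or even
hyperarithmetical, condition on tree automata expresses that the presented
structure is word-automatic. Since a tree-automatic presentation effectively
yields a computable one, the index set theorem of \cite{bhkmn} is a
consequence. We also answer the question about linear orders: for them the
problem is undecidable (Theorem~\ref{thm:lin}).

The proof of the main theorem uses lexicographic products. If $B$ is a
word-automatic graph, then the disjoint union of its lexicographic powers
$B,B^2,B^3,\ldots$ is tree-automatic. We build $B$ from two graphs $G$ and $H$,
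where $H$ contains a certain infinite comb. If $G\cong H$, then all powers of
$B$ are isomorphic and their union is word-automatic. If $G$ contains no comb,
then $n$ can be recovered from the way combs are nested in $B^n$. This
information survives in some piece of every finite partition of $B^n$, and that
is impossible in a word-automatic structure.

The last step is an instance of Delhomm\'e's decomposition method \cite{del}.
The graphs $G$ and $H$ come from the coding of computable trees by Khoussainov,
Nies, Rubin and Stephan \cite{knrs}, applied to trees derived from Harrison's
order \cite{ha}. The use of two auxiliary structures that become isomorphic in
the $\Sigma^1_1$ case also appears in Harrison-Trainor's work on decidable
presentations \cite{ht}, where it is combined with a diagonalisation. Here the
lexicographic products take the place of the diagonalisation.

The paper is organised as follows. Section~2 fixes terminology. Section~3 gives
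presentations of lexicographic products, and Section~4 shows that certain unions
of products are not word-automatic. Section~5 proves $\Sigma^1_1$-completeness.
Section~6 treats linear orders. For these we obtain only $\Pi^0_1$-hardness, and
we do not determine the exact complexity.

\section{Preliminaries}

We assume the basic facts about automata on finite words and finite trees. The
empty word is $\varepsilon$. The \emph{convolution} $u\otimes v$ of two words is
obtained by padding the shorter one on the right with a new symbol and reading
the two in parallel. A \emph{finite tree} over an alphabet $\Sigma$ is a map
from a nonempty, finite, prefix-closed subset of $\{0,1\}^*$ to $\Sigma$. The
convolution of two finite trees is defined on the union of their domains, again
with padding. Longer tuples are treated in the same way. A relation is
\emph{regular} if the convolutions of its tuples form a regular language.

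\begin{definition}
A \emph{word-automatic presentation} consists of finite automata recognising a
set of words and finitely many relations on that set. A structure is
\emph{word-automatic} if it is isomorphic to one given by such a presentation.
\emph{Tree-automatic} presentations and structures are defined in the same way
with finite trees.
\end{definition}

The following standard facts will be used freely.

\begin{thm}[\cite{kn,bl,bg,cl}]
In a word-automatic or tree-automatic presentation, every relation definable in
first order logic with parameters and the quantifier ``there are infinitely
many'' is effectively regular. Both classes of structures are effectively closed
under finite disjoint unions, finite products, and interpretations in this
logic, including quotients by definable congruences.
\end{thm}

It is convenient to work with graphs that have three kinds of edges.

\begin{definition}
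A \emph{coloured graph} is a nonempty set with a symmetric function $c$ that
assigns a colour in $\{0,1,2,3\}$ to each pair of distinct vertices. Two
vertices are \emph{adjacent} if their colour is not $0$. We regard a coloured
graph as a structure with one binary relation for each of the colours $1,2,3$.
It is \emph{pointed} if one vertex is designated as its \emph{base}.
\end{definition}

Pairs whose colour is not specified have colour $0$. An embedding is an
injection preserving all four colours, and $X$ \emph{contains} $Y$ if $Y$ embeds
in $X$. Isomorphisms of pointed graphs preserve the base, but embeddings need
not.

We shall also use the coloured version of Cantor's theorem. Take two nonempty
countable dense linear orders without endpoints, each partitioned into dense
sets indexed by the same countable set. Then there is an isomorphism between
them that respects the partitions.

\section{Lexicographic Products}

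\begin{definition}
Let $I$ be a linear order, whose elements we call \emph{positions}, and let
$G_i$, $i\in I$, be pointed coloured graphs. The vertices of the \emph{product}
$\prod_{i\in I}G_i$ are the functions $f$ such that $f(i)\in G_i$ for all $i$,
and $f(i)$ is the base of $G_i$ for all but finitely many $i$. The exceptional
positions form the \emph{support} of $f$. For $f\ne g$, let $\delta(f,g)$ be the
least position at which they differ. The colour of $f,g$ is the colour of
$f(i),g(i)$ in $G_i$, where $i=\delta(f,g)$. The base of the product is the
function with empty support.
\end{definition}

We write $X[Y]$ for the product of two factors, with $X$ first. We write $X^n$
and $X^\omega$ for the products of copies of $X$ indexed by $n$ and by $\omega$.
Apart from its own base, a finite product does not depend on the bases of the
factors, so we use this notation for unpointed graphs too. The product over an
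ordered sum $I+J$ is $(\prod_{i\in I}G_i)[\prod_{j\in J}G_j]$.

For a coloured graph $B$, let $U(B)$ be the disjoint union of the powers $B^n$,
$n\ge1$.

\begin{lem}\label{lem:tree}
From a word-automatic presentation of $B$ one can compute a tree-automatic
presentation of $U(B)$.
\end{lem}

\begin{proof}
Code $(w_0,\ldots,w_{n-1})$ by the finite tree that has a new symbol at each
node $1^i$, $i<n$, and the $j$th letter of $w_i$ at the node $1^i0^j$. The codes
form a regular set. Two codes have colour $a\in\{1,2,3\}$ exactly when they have
the same nodes of the form $1^i$, and there is an $i$ such that their $i$th
words have colour $a$ in $B$ while all their earlier words coincide. A tree
automaton can guess the node $1^i$ and check these conditions on the
convolution.
\end{proof}

Words suffice when the order of positions looks the same after every position.

\begin{lem}\label{lem:word}
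Let $I$ be a linear order given by a word-automatic presentation, partitioned
into regular sets $I_1,\ldots,I_k$. Suppose that for every $i\in I$ there is an
order isomorphism $\varphi_i$ from $I$ onto $\{j\in I\mid j>i\}$ that respects
the partition. Let $X_1,\ldots,X_k$ be word-automatic pointed coloured graphs,
and put $G_i=X_a$ for $i\in I_a$. Then $\prod_{i\in I}G_i$ is word-automatic,
and a presentation can be computed from presentations of $X_1,\ldots,X_k$.
\end{lem}

\begin{proof}
Consider the sequences $(i_1,v_1)\cdots(i_m,v_m)$ with $m\ge0$, where
$i_j\in I$ and $v_j$ is a vertex of $G_{i_j}$ other than the base. Such a
sequence denotes the function that has value $v_j$ at the position
\[
p_j=\varphi_{i_1}\varphi_{i_2}\cdots\varphi_{i_{j-1}}(i_j)
\qquad(1\le j\le m)
\]
and the base value elsewhere. By induction,
$\varphi_{i_1}\cdots\varphi_{i_j}$ is a partition-preserving isomorphism from
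$I$ onto the positions greater than $p_j$. Hence every vertex of the product is
denoted by exactly one sequence.

Take two distinct sequences whose longest common prefix has $j-1$ entries. If
they continue with $(i,v)$ and $(i,v')$, then their colour is that of $v,v'$ in
$G_i$. Otherwise one of them continues with some $(i,v)$, and the other either
ends or continues with some $(i',v')$ where $i'>i$. In this case their colour is
that of $v$ and the base in $G_i$.

Write each entry as $i\otimes v$ followed by a separator. The resulting words
form a regular set. In two such words the first differing entries begin at the
same place, so an automaton can apply the rule above. The maps $\varphi_i$ play
no part in the construction of the automata.
\end{proof}

We apply the lemma to two orders. The first is $\omega$ with the trivial
partition. The second is $\Q$, partitioned into two dense sets $Q_0$ and $Q_1$.
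It can be presented by $\{0,1\}^*1$ with the lexicographic order, partitioned by
the parity of the length. The maps $\varphi_i$ exist by Cantor's theorem.

\begin{definition}
Let $K$ be the pointed graph with two vertices joined in colour $3$. Let $G$ and
$H$ be pointed coloured graphs in which colour $3$ does not occur. Define $D(G)$
to be the product over $\Q$ with factor $G^\omega$ at the positions in $Q_0$ and
factor $K$ at the positions in $Q_1$. Put
\[
B(G,H)=D(G)[H^\omega].
\]
\end{definition}

By Lemma~\ref{lem:word}, word-automatic presentations of $G$ and $H$ effectively
give presentations of $G^\omega$, $H^\omega$ and $D(G)$. They also give one of
$B(G,H)$, whose vertices are pairs and whose colours are first order definable
from those of its two factors.

\begin{prop}\label{prop:positive}
If $G$ and $H$ are word-automatic and $G\cong H$, then $U(B(G,H))$ is
word-automatic.
\end{prop}

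\begin{proof}
Put $B=B(G,H)$. Since $H^\omega\cong G^\omega$, the graph $B$ is a product over
$\Q+1$ with last factor $G^\omega$. Hence $B[B]$ is a product over
$(\Q+1+\Q)+1$ with last factor $G^\omega$. The order $\Q+1+\Q$ is dense and has
no endpoints. Each of its positions carries $G^\omega$ or $K$, and both kinds of
positions are dense. Cantor's theorem gives $B[B]\cong B$, and so $B^n\cong B$
for all $n\ge1$. Thus $U(B)$ is the disjoint union of countably many copies of
$B$. It is presented by the words $1^n\otimes w$ with $w\in B$.
\end{proof}

\section{Proving Non-Automaticity via Partitions}

We start with a form of Delhomm\'e's decomposition lemma \cite{del}, and include
its short proof.

\begin{lem}\label{lem:cut}
Let $\sim$ be a regular equivalence relation on a word-automatic presentation of
a coloured graph. There is a number $t$ with the following property. Given
finitely many $\sim$-classes, one can partition each of them into finitely many
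pieces so that, altogether, the pieces with more than one vertex have at most
$t$ isomorphism types.
\end{lem}

\begin{proof}
Fix complete deterministic automata for $\sim$ and for the three colours, and
let $t$ be the product of their numbers of states. Choose a representative of
each given class, and let $m$ exceed the lengths of these representatives.
Partition the class of a representative $b$ into singletons, one for each of its
words of length less than $m$, and the nonempty sets
\[
P(b,u)=\{uz\mid uz\sim b\},\qquad |u|=m.
\]
To $(b,u)$ assign the state of the automaton for $\sim$ after reading
$u\otimes b$, together with the states of the other three automata after reading
$u\otimes u$. We have
\[
uz\otimes b=(u\otimes b)(z\otimes\varepsilon)
\quad\text{and}\quad
uz\otimes uz'=(u\otimes u)(z\otimes z').
\]
So if $(b,u)$ and $(b',u')$ are assigned the same states, then $uz\mapsto u'z$
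is an isomorphism from $P(b,u)$ onto $P(b',u')$.
\end{proof}

The lemma gives no bound on the number of pieces. We therefore need patterns
that survive every finite partition. Write $X\to Y$ if, whenever $X$ is
partitioned into finitely many pieces, some piece contains $Y$. The next two
observations are standard.

\begin{lem}\label{lem:ramsey}
\begin{enumerate}
\item If $X\to Y$ and $X'\to Y'$, then $X[X']\to Y[Y']$.
\item If $X$ contains $Y^k$ for every $k\ge1$, then $X\to Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a finite partition of $X[X']$. For each $x\in X$ choose a piece whose
intersection with $\{x\}\times X'$ contains $Y'$. This choice is constant on
some copy of $Y$ in $X$. The corresponding copies of $Y'$ together form a copy
of $Y[Y']$ in one piece.

(2) We show by induction on $k$ that if $Y^k$ is partitioned into at most $k$
pieces, then some piece contains $Y$. The case $k=1$ is clear. For $k>1$ write
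$Y^k=Y[Y^{k-1}]$. If the first piece meets every set $\{y\}\times Y^{k-1}$, then
choosing one of its vertices in each of these sets gives a copy of $Y$.
Otherwise one of these sets is covered by at most $k-1$ pieces, and the
induction hypothesis applies.
\end{proof}

\begin{definition}
The \emph{comb} $C$ is the coloured graph on $\N\times\N$ in which $(i,0)$ is
joined to $(i+1,0)$ in colour $1$, and $(i,j)$ is joined to $(i,j+1)$ in colour
$2$, for all $i,j$. For $n\ge1$ put $N_n=(K[C])^n$.
\end{definition}

A copy of the comb cannot be spread over several factors of a product.

\begin{lem}\label{lem:level}
Let $Y$ be a copy of $C$ or of $K$ in $\prod_{i\in I}G_i$. There is a position
$\ell$ such that $\delta(f,g)=\ell$ for all distinct $f,g\in Y$. Consequently
$f\mapsto f(\ell)$ embeds $Y$ in $G_\ell$.
\end{lem}

\begin{proof}
For $K$ there is nothing to prove. The adjacency graph of $C$ is connected, has
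no cycles, and has no vertex of degree less than two. Take distinct $f,g\in Y$,
and let $Z$ be the set of vertices of $Y$ that agree with $f$ at all positions
less than $\delta(f,g)$. Then $f,g\in Z$, and each vertex of $Y\setminus Z$ has
the same colour to all vertices of $Z$.

Suppose that $Z\ne Y$. By connectedness some $w\in Y\setminus Z$ is adjacent to
a vertex of $Z$, and hence to all of them. Let $w'\ne w$ be another neighbour of
$f$ in $Y$. If $w'\in Z$, then $w,f,w'$ is a cycle. If $w'\notin Z$, then
$w,f,w',g$ is a cycle. Both are impossible, so $Z=Y$. Thus
$\delta(f',g')\ge\delta(f,g)$ for all distinct $f',g'\in Y$. As $f$ and $g$ were
arbitrary, $\delta$ is constant on the pairs from $Y$.
\end{proof}

\begin{lem}\label{lem:depth}
Suppose that $H$ contains $C$ and $G$ does not, and put $B=B(G,H)$. For all
$n\ge1$,
\begin{enumerate}
\item $B^n\to N_n$, and
\item $B^n$ does not contain $N_m$ if $m>n$.
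\end{enumerate}
\end{lem}

\begin{proof}
(1) For every $k$, the graph $D(G)$ contains $K^k$ and the graph $H^\omega$
contains $C^k$. By Lemma~\ref{lem:ramsey}(2), $D(G)\to K$ and $H^\omega\to C$.
Now apply Lemma~\ref{lem:ramsey}(1) repeatedly.

(2) Regard $B^n$ as a product over the sum of $n$ copies of $\Q+1$. Exactly $n$
positions carry the factor $H^\omega$, and the others carry $G^\omega$ or $K$.
By Lemma~\ref{lem:level}, $G^\omega$ does not contain $C$. Neither $G^\omega$
nor $H^\omega$ contains $K$, because colour $3$ does not occur in them.

Suppose that $B^n$ contains $N_m$, and identify $N_m$ with its image. The
vertices of $N_m$ are tuples of length $2m$. Fix one of them, $z$. For
$1\le j\le 2m$, let $Y_j$ consist of the tuples that agree with $z$ outside
coordinate $j$. Then $Y_j$ is a copy of $K$ for odd $j$ and of $C$ for even $j$.
Let $\ell_j$ be the position that Lemma~\ref{lem:level} assigns to $Y_j$. The
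factor at $\ell_j$ must be $K$ for odd $j$ and $H^\omega$ for even $j$. In
particular $\ell_j\ne\ell_{j+1}$.

We claim that $\ell_j<\ell_{j+1}$. Choose $y\in Y_j$ and $y'\in Y_{j+1}$, both
different from $z$. Computing in $N_m$ gives $c(y,y')=c(y,z)$. If
$\ell_{j+1}<\ell_j$, then $y$ and $z$ agree at all positions up to and including
$\ell_{j+1}$, and computing in $B^n$ gives $c(y,y')=c(z,y')$. But exactly one of
$c(y,z)$ and $c(z,y')$ equals $3$. This proves the claim.

Hence $\ell_2,\ell_4,\ldots,\ell_{2m}$ are distinct positions carrying
$H^\omega$, and $m\le n$.
\end{proof}

\begin{prop}\label{prop:negative}
If $H$ contains $C$ and $G$ does not, then $U(B(G,H))$ is not word-automatic.
\end{prop}

\begin{proof}
Put $B=B(G,H)$, and write $f\sim g$ if $f$ and $g$ lie in the same summand $B^n$
of $U(B)$. This holds exactly when some vertex is joined to both $f$ and $g$ in
colour $3$. Indeed, let $f,g\in B^n$. In the first copy of $\Q$ choose a
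position in $Q_1$ that lies below the supports of $f$ and $g$. The vertex whose
support consists of this position alone is as required. The converse holds
because there are no edges between different summands.

Suppose that $U(B)$ has a word-automatic presentation. Then $\sim$ is regular in
it. Let $t$ be given by Lemma~\ref{lem:cut}, and apply that lemma to the classes
$B^1,\ldots,B^{t+1}$. By Lemma~\ref{lem:depth}(1), each of these classes $B^n$
has a piece $P_n$ containing $N_n$. By Lemma~\ref{lem:depth}(2), $P_n$ does not
contain $N_m$ for $m>n$. So $P_1,\ldots,P_{t+1}$ are infinite and pairwise
non-isomorphic, a contradiction.
\end{proof}

\section{The Word Automaticity Problem}

It remains to find word-automatic graphs $G$ and $H$ for which it is hard to
tell whether Proposition~\ref{prop:positive} or
Proposition~\ref{prop:negative} applies. We obtain them from computable trees.

An \emph{even tree} is a nonempty prefix-closed set of finite sequences of even
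natural numbers. We regard it as a rooted subtree of $\N^*$. Every node of an
even tree has infinitely many children in $\N^*$ that lie outside the tree.

Harrison \cite{ha} proved that there is a computable linear order that is not a
well-order but has no infinite hyperarithmetical descending sequence. He also
proved that every such order has type $\ck(1+\eta)+\alpha$, where $\eta$ is the
type of $\Q$ and $\alpha<\ck$. The following consequence is well known; see
\cite{gk}.

\begin{lem}\label{lem:harrison}
Let $P\subseteq\N$ be $\Sigma^1_1$. There are a computable even tree $T_\infty$
with an infinite branch and a uniformly computable sequence of even trees $T_e$
such that $T_e\cong T_\infty$ if $e\in P$, and $T_e$ has no infinite branch if
$e\notin P$.
\end{lem}

\begin{proof}
Take uniformly computable nonempty trees $V_e\subseteq\N^*$ such that $V_e$ has
an infinite branch exactly when $e\in P$. Let $L$ be an order as in Harrison's
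theorem. Form the tree of pairs $(\sigma,\tau)$, where $\sigma\in V_e$ and
$\tau$ is a descending sequence in $L$ of the same length. This tree has an
infinite branch exactly when $e\in P$, and it never has a hyperarithmetical one.
Its Kleene--Brouwer order is therefore a well-order if $e\notin P$, and has type
$\ck(1+\eta)+\alpha$ for some $\alpha<\ck$ if $e\in P$.

Let $L_e$ be the sum of $\omega$ copies of this order, and let $L_\infty$ be the
sum of $\omega$ copies of $L$. If $e\notin P$, then $L_e$ is a well-order. If
$e\in P$, then $L_e$ and $L_\infty$ both have type $\ck(1+\eta)$, since
$\alpha+\ck=\ck$ and $(1+\eta)+(1+\eta)+\cdots=1+\eta$. Code the elements of
these orders by even numbers, and let $T_e$ and $T_\infty$ be their trees of
finite descending sequences.
\end{proof}

The next construction is that of \cite[Section~5]{knrs}, with two changes. We
distinguish two kinds of edges, and we mark by an infinite path the nodes inside
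the tree rather than those outside it. A \emph{ray} is a one-way infinite path.

\begin{definition}
For an even tree $T$, the pointed coloured graph $A(T)$ consists of the
following parts.
\begin{enumerate}
\item The set $\N^*$, in which each node is joined to its children in colour
$1$. The root is the base.
\item For each $s\in\N^*$, infinitely many finite paths of each positive size,
each joined to $s$ at one end.
\item For each $s\in T$, one ray, joined to $s$ at its end.
\item Infinitely many unattached finite paths of each positive size, and
infinitely many unattached rays.
\end{enumerate}
All edges in parts (2)--(4), including the joining edges, have colour $2$.
\end{definition}

\begin{lem}\label{lem:auto}
From an index of a computable even tree $T$ one can compute a word-automatic
presentation of $A(T)$.
\end{lem}

\begin{proof}
Code $n_1\cdots n_k\in\N^*$ by $0^{n_1}1\cdots0^{n_k}1$. The child relation is
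then regular. Let $J$ be the graph on the words $a^ib^jd^k$ in which
$a^ib^jd^{k+1}$ is joined to $a^ib^{j+1}d^k$. It consists of infinitely many
finite paths of each positive size, and the words with $j=0$ select one end of
each path. The words $s\otimes w$ with $w\in J$ present part (2). Part (4) is
presented by another copy of $J$, together with a disjoint copy of the graph in
which $a^ib^j$ is joined to $a^ib^{j+1}$.

For part (3), take a deterministic one-tape Turing machine that halts on the
code of $s$ exactly when $s\notin T$. Write each configuration as a word that
extends to the head or to the last nonblank cell, whichever is further right.
Following Bennett \cite{be}, we keep a history of the computation. A
\emph{record} is a word $\gamma\otimes h$, where $\gamma$ is any configuration
and $h$ is any finite sequence of instructions. If the instruction $\tau$ takes
$\gamma$ to $\gamma'$, then $\gamma'\otimes h\tau$ is the \emph{successor} of
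$\gamma\otimes h$. This relation is regular.

A record has at most one successor. It also has at most one predecessor, because
$\gamma$ is determined by $\gamma'$ and $\tau$. Histories become shorter when we
pass to predecessors, so the records split into finite paths and rays. Add all
records to the graph, joining each to its successor in colour $2$. Also join $s$
in colour $2$ to $\gamma_s\otimes\varepsilon$, where $\gamma_s$ is the initial
configuration on input $s$. This record has no predecessor, and it begins a ray
if $s\in T$ and a finite path otherwise.

We have added part (3), at most one extra finite path at each node, and countably
many unattached paths and rays. Because of parts (2) and (4), the extra paths
and rays do not change the isomorphism type.
\end{proof}

\begin{lem}\label{lem:comb}
Let $T$ and $T'$ be even trees.
\begin{enumerate}
\item If $T\cong T'$, then $A(T)\cong A(T')$.
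\item $A(T)$ contains $C$ if and only if $T$ has an infinite branch.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each node of $T$ has infinitely many children outside $T$, and all
descendants of these children lie outside $T$. The same holds for $T'$. Hence an
isomorphism from $T$ to $T'$ extends, level by level, to an automorphism of the
rooted tree $\N^*$. This in turn extends to the paths and rays.

(2) An infinite branch of $T$, together with the rays attached to its nodes, is
a copy of $C$. Conversely, consider an embedding of $C$ in $A(T)$. The images of
the vertices $(i,0)$ form a ray of colour $1$, and so a ray in $\N^*$. From some
point on, each step of this ray goes from a node to one of its children. Each
node on it is the end of a ray of colour $2$, and therefore belongs to $T$. So
$T$ has an infinite branch.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
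The set of tree-automatic presentations of word-automatic structures is
$\Sigma^1_1$-complete under many-one reductions.
\end{thm}

\begin{proof}
A presentation belongs to this set if there exist a word-automatic presentation
and a function that is an isomorphism between the two presented structures.
Being such an isomorphism is an arithmetical condition, so the set is
$\Sigma^1_1$.

Let $P$ be a $\Sigma^1_1$ set, and take $T_e$ and $T_\infty$ from
Lemma~\ref{lem:harrison}. Put
\[
G_e=A(T_e),\qquad H=A(T_\infty),\qquad U_e=U(B(G_e,H)).
\]
By Lemmas~\ref{lem:auto}, \ref{lem:word} and \ref{lem:tree}, a tree-automatic
presentation of $U_e$ can be computed from $e$. If $e\in P$, then $G_e\cong H$
by Lemma~\ref{lem:comb}(1), and $U_e$ is word-automatic by
Proposition~\ref{prop:positive}. If $e\notin P$, then $H$ contains $C$ and $G_e$
does not, by Lemma~\ref{lem:comb}(2). In this case $U_e$ is not word-automatic
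by Proposition~\ref{prop:negative}.
\end{proof}

The colours can be removed by routine codings.

\begin{cor}\label{cor:graphs}
The word automaticity problem is $\Sigma^1_1$-complete for undirected graphs,
and for lattices in which every chain has at most four elements.
\end{cor}

\begin{proof}
Build a graph $\Gamma_e$ as follows. Start with the vertices of $U_e$ and no
edges, and attach one new leaf to each vertex. For each ordered pair $(x,y)$ of
colour $a\in\{1,2,3\}$, add a new vertex adjacent to $x$, to $y$, and to $a+1$
new leaves. This is a first order interpretation in a disjoint union of finitely
many copies of $U_e$, so $\Gamma_e$ is effectively tree-automatic.

Since $U_e$ has no isolated vertices, the added leaves are exactly the vertices
of degree one in $\Gamma_e$. The role of every other vertex is determined by its
number of adjacent leaves. Hence $U_e$ is first order definable in $\Gamma_e$,
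and $\Gamma_e$ is word-automatic exactly when $U_e$ is.

Next, order the vertices and edges of $\Gamma_e$ by placing each edge above its
two ends, and add a least and a greatest element. The result is a lattice,
because two distinct vertices lie on at most one edge. This lattice and
$\Gamma_e$ are first order interpretable in each other, uniformly in $e$.
\end{proof}

Even when a word-automatic presentation exists, it may be very hard to translate
the given presentation into it.

\begin{cor}
There is a tree-automatic presentation of a word-automatic graph that has no
hyperarithmetical isomorphism to any word-automatic presentation.
\end{cor}

\begin{proof}
Otherwise, for graphs, the isomorphism in the first paragraph of the proof of
Theorem~\ref{thm:main} could always be taken hyperarithmetical. By a theorem of
Kleene, $\Pi^1_1$ is closed under existential quantification over
hyperarithmetical functions; see \cite{sa}. The word automaticity problem for
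graphs would then be $\Pi^1_1$, contrary to Corollary~\ref{cor:graphs}.
\end{proof}

\section{Linear Orders}

Every countable linear order embeds in $\Q$, so forbidden patterns are of no use
for orders that are not scattered. We use definability instead. We construct an
order that either collapses to a word-automatic one or interprets
$\omega^\omega$. By Delhomm\'e's theorem \cite{del}, this ordinal is
tree-automatic but not word-automatic.

Let $S$ be a nonempty set of positive integers. Partition $\Q$ into dense sets
indexed by $S$, and replace each point of the set with index $k$ by a chain of
$k$ elements, called a \emph{block}. The resulting order is the \emph{shuffle}
$\Shuf(S)$. By Cantor's theorem it depends only on $S$.

Kuske, Liu and Lohrey \cite{kll} used shuffles, together with the following
construction, to study isomorphism of word-automatic orders. Write $\N_+$ for
the set of positive integers.

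\begin{lem}[{\cite[Section~3]{kll}}]\label{lem:kll}
From a nonzero polynomial $f\in\N[x_1,\ldots,x_r]$ one can compute a
word-automatic presentation of an equivalence relation whose classes are finite
and whose set of class sizes is $f(\N_+^r)$.
\end{lem}

We need the following form of their shuffle construction.

\begin{lem}\label{lem:shuffle}
Let $(W,\approx)$ be a nonempty equivalence structure with finite classes, and
let $S$ be its set of class sizes. From a word-automatic presentation of
$(W,\approx)$ one can compute a word-automatic presentation of $\Shuf(S)$.
\end{lem}

\begin{proof}
For $w\in W$ let $\hat w$ be the length-lexicographically least word in its
class, and put $Z=\{\hat w\mid w\in W\}$. Take new letters $-$ and $+$. The
domain consists of the words $z_1d_1\cdots z_md_mw$, where $m\ge0$, $z_i\in Z$,
$d_i\in\{-,+\}$ and $w\in W$. Order these words by comparing the sequences
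\[
(z_1,d_1,\ldots,z_m,d_m,\hat w,0,w)
\]
lexicographically. Here ${-}<0<{+}$, and words are compared
length-lexicographically. An automaton can skip the common initial pairs
$z_id_i$ and compare the next entries, which begin at the same place. Since the
map $w\mapsto\hat w$ is regular, so is the order.

Deleting the last entry $w$ from the sequence gives its \emph{address}. The
words with a given address $(\ldots,z,0)$ form an interval whose size is that of
the class of $z$. For an address $a$, let $a^+$ and $a^-$ be obtained by
changing its final $0$ to $+$ and to $-$. For every $z\in Z$ we have
$a^-(z,0)<a<a^+(z,0)$, so there is no least or greatest address.

Now let $a<b$ be addresses. If $b$ begins with $a^+$, then $a<b^-(z,0)<b$.
Otherwise $a<a^+(z,0)<b$. Thus the addresses are densely ordered, and those
ending in $(z,0)$ are dense for every $z\in Z$. Hence the order is $\Shuf(S)$.
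\end{proof}

\begin{thm}\label{thm:lin}
The word automaticity problem for tree-automatic linear orders is
$\Pi^0_1$-hard, and hence undecidable.
\end{thm}

\begin{proof}
By Matiyasevich's theorem \cite{ma}, it is $\Pi^0_1$-complete whether two given
nonzero polynomials $p,q\in\N[x_1,\ldots,x_r]$ differ at every point of
$\N_+^r$. As in \cite{kll}, use the injective polynomial
$\pi(x,y)=(x+y)^2+3x+y$ and put
\[
S=\{\pi(x,y)\mid x,y\in\N_+,\ x\ne y\},\qquad
S'=S\cup\{\pi(p(\bar x),q(\bar x))\mid\bar x\in\N_+^r\}.
\]
Then $S=S'$ exactly when $p$ and $q$ differ everywhere. The set $S$ is the union
of the images of $\pi(x+y,x)$ and $\pi(x,x+y)$ on $\N_+^2$. By
Lemmas~\ref{lem:kll} and \ref{lem:shuffle} we can compute word-automatic
presentations of $\Shuf(S)$ and $\Shuf(S')$. From these we obtain a
tree-automatic presentation of
\[
L=\sum_{\alpha<\omega^\omega}\bigl(\Shuf(S)+\Shuf(S')\bigr).
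\]

Suppose that $S=S'$. The blocks of $L$ form a countable dense order without
endpoints, in which each size in $S$ occurs densely. So $L\cong\Shuf(S)$, and
$L$ is word-automatic.

Suppose instead that $k\in S'\setminus S$. Two elements of $L$ lie in the same
block exactly when there are only finitely many elements between them. Hence the
blocks are definable, and so is the set $X$ of least elements of blocks of size
$k$. Take $x<y$ in $X$. If they lie in the same copy of $\Shuf(S')$, then any
two distinct blocks that meet $[x,y]$ have an element of $X$ between them. If
they do not, then $[x,y]$ includes a copy of $\Shuf(S)$, and this condition
fails. So lying in the same copy of $\Shuf(S')$ is a definable equivalence
relation on $X$. Its classes are ordered in type $\omega^\omega$. Therefore $L$
interprets $\omega^\omega$ and is not word-automatic.
\end{proof}

\end{document}
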